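\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title[]{The Torelli theorem for cubic surface pairs via the pencil of the polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth cubic surface and a transverse plane determine a cubic threefold with an involution. Casalaina-Martin and Zhang proved that the period map given by the anti-invariant part of its intermediate Jacobian is injective and has injective differential. We give a short direct proof. The polarization on the anti-invariant part defines a pencil of divisors, and we show that the surface and the plane are the tangent cones of these divisors at a singular point of the base locus. This replaces the study of the fibers, the differential and the degree of a Prym map in the original argument.
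\end{abstract}

\maketitle

\section*{Introduction}

A cubic surface has no periods of its own, but one can study its moduli through the periods of an auxiliary variety. Here we are concerned with the moduli space $\calM$ of \emph{cubic surface pairs} $(S,\Pi)$, where $S=(f=0)\subset\bP^3$ is a smooth complex cubic surface and $\Pi=(l=0)$ is a plane transverse to $S$. Following Laza, Pearlstein and Zhang \cite{LPZ}, one takes as auxiliary variety the \emph{Eckardt cubic threefold} $X=(f(x)+l(x)y^2=0)\subset\bP^4$, with its involution $\tau:y\mapsto -y$. The anti-invariant part $JX^{-\tau}$ of the intermediate Jacobian is an abelian fourfold polarized of type $(1,1,1,2)$, and this defines a period map
$$
\calP:\calM\longrightarrow\calA_4^{(1,1,1,2)},\qquad (S,\Pi)\mapsto JX^{-\tau}.
$$
Our purpose is to give a simple proof of the main theorem of Casalaina-Martin and Zhang \cite[Thm.~0.1]{CMZ}.

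\begin{theorem}[Theorems \ref{T:global} and \ref{T:inf}, Torelli theorem for $\calP$]\label{T:main}
The map $\calP$ is injective, and so is its differential at every point.
\end{theorem}

As in \cite{CMZ}, the differential is that of the map of moduli stacks, so that tangent vectors are first order deformations.

The proof of injectivity in \cite{CMZ}, which is the only earlier one we know, realizes the dual of $JX^{-\tau}$ as the Prym variety of a double cover of a genus $3$ curve with four branch points. The Prym map is extended to covers of nodal curves, its differential is computed along the locus coming from Eckardt cubics, and its fiber is then identified by the method of Donagi and Smith \cite{DS}, using the fact that the map has degree $3$ \cite{BCV,NR}. That description of the fiber \cite[Thm.~0.2]{CMZ} has its own interest; we neither use it nor reprove it. Prym varieties are also the tool in \cite{CMMZ}, which treats the other type of involution of a cubic threefold. A recent application of Theorem \ref{T:main} to cubic fourfolds is given in \cite{LB}.

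\smallskip

We start instead from a classical fact about an arbitrary smooth cubic threefold, due to Mumford and Beauville: the theta divisor $\Theta\subset JX$ has a single singular point, with tangent cone $X$. As noted in the introduction of \cite{CMZ}, it is not evident how to use this for $\calP$. The period point gives us only the subvariety $A=JX^{-\tau}$ and the class of its polarization. It does not give the complementary elliptic curve $B=JX^\tau$, the gluing of $B$ to $A$, or the divisor $\Theta$. It turns out that these need not be recovered, because the pair can be seen on $A$ itself.

\begin{theorem}[Proposition \ref{P:pencil}, reconstruction of the pair]\label{T:recon}
Let $L$ be a line bundle representing the polarization of $JX^{-\tau}$. There are exactly four base points of the pencil $|L|$ at which some member is singular. At each of them the singular member is unique and has projectivized tangent cone $S$, while all other members have projectivized tangent space $\Pi$.
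\end{theorem}

The reason is as follows. On $A\times B$ the equation of $\Theta$ has the form $s_0(x)u_0(y)+s_1(x)u_1(y)$, where $s_0,s_1$ span the pencil. Comparing with its leading term $f(x)+l(x)y^2$ shows that, in a suitable basis, $s_0$ begins with $f$ and $s_1$ begins with $l$. Conversely, a base point at which a member is singular produces a singular point of $\Theta$, and this locates the origin up to the four translations that preserve $L$.

The decomposition of a theta function along complementary subvarieties goes back to Mumford \cite[pp.~334--335]{Mum}. It was used by Debarre \cite{Deb} to relate base loci to singularities of theta divisors; see also \cite{Pod}. Base loci of non-principal polarizations were used to prove Torelli theorems for ramified Prym maps by Naranjo and Ortega \cite{NO1,NO2} and by Ikeda \cite{Ike}. What we add is the application of these ideas to $JX^{-\tau}$. For the differential, the argument of \cite[\S 5.1]{CMZ} is already a short computation in the Jacobian ring, and ours is a dual form of it.

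\medskip

The paper is organized as follows. Section \ref{S:setup} defines the period map and decomposes the theta function. Section \ref{S:pencil} proves Theorem \ref{T:recon}, and Section \ref{S:torelli} completes the proof of Theorem \ref{T:main}. Section \ref{S:fano} is a supplement, not needed for these results. It shows that even the Mumford--Beauville theorem can be avoided: we identify the base locus of $|L|$ in terms of the Fano surface of lines, and deduce the injectivity of $\calP$ from results of Clemens and Griffiths. No result of \cite{CMZ} is used.

\section{Eckardt cubic threefolds and their intermediate Jacobians}\label{S:setup}

\subsection{The theta divisor of a cubic threefold}

Let $X=(F=0)\subset\bP(\bC^5)$ be a smooth cubic threefold. Its intermediate Jacobian $JX=H^{2,1}(X)^\vee/H_3(X,\bZ)$ is principally polarized by the intersection form. Let $\Omega$ be the contraction of the standard volume form of $\bC^5$ with the Euler vector field. The Griffiths residue $h\mapsto\Res(h\Omega/F^2)$ is an isomorphism from the space of linear forms onto $H^{2,1}(X)$ \cite[Ch.~6]{Voi}. We use its dual to identify
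\begin{equation}\label{E:tangent}
T_0JX=\bC^5.
\end{equation}
The homogeneous coordinates of $\bP^4$ thus become local coordinates on $JX$ at the origin. We write $O(k)$ for a power series with no terms of degree less than $k$.

\begin{theorem}[{Mumford \cite[p.~348]{Mum}, Beauville \cite{Bea}}]\label{T:MB}
The polarization of $JX$ is represented by an irreducible divisor $\Theta$ whose only singular point is the origin, where it has a local equation $F+O(4)$.
\end{theorem}

See \cite[Thm.~7.1]{BBF} for another proof, and Remark \ref{R:coords} for the choice of coordinates.

\subsection{The period map for cubic surface pairs}

Let $(S,\Pi)$ be a cubic surface pair, with equations $f$ and $l$ in the variables $x=(x_0,\dots,x_3)$. From now on $X$ is defined by
\begin{equation}\label{E:F}
F(x,y)=f(x)+l(x)y^2.
\end{equation}
This threefold is smooth. Indeed, a singular point would satisfy $l(x)y=0$ and $df_x=-y^2l$. If $y=0$, then $S$ is singular at $[x]$. If $y\neq0$, then $x\ne0$ and $\Pi$ is tangent to $S$ at $[x]$.

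The involution $\tau:y\mapsto-y$ fixes $F$ and changes the sign of $\Omega$. The induced involution of $JX$, also called $\tau$, therefore acts on \eqref{E:tangent} by $(x,y)\mapsto(-x,y)$. Hence the abelian subvarieties
$$
A=JX^{-\tau}=\im(1-\tau),\qquad B=JX^\tau=\im(1+\tau)
$$
have tangent spaces $T_0A=(y=0)$ and $T_0B=(x=0)$. In particular, $B$ is an elliptic curve and $\bP(T_0A)$ is the $\bP^3$ that contains $S$ and $\Pi$. Put
$$
L=\calO(\Theta)|_A,\qquad M=\calO(\Theta)|_B.
$$
By definition $\calP(S,\Pi)=(A,c_1(L))$.

Let $\mu:A\times B\to JX$ be the addition map. It is an isogeny, hence \'etale. Write $t_a$ for translation by $a$, and $K(L)=\{a\in A: t_a^*L\cong L\}$. We recall three basic facts, valid for any ample line bundle $L$ on an abelian variety $V/\Gamma$ \cite[Ch.~2--3]{BL}. The group $K(L)$ consists of the classes of the $v\in V$ that pair integrally with $\Gamma$ under the alternating form $c_1(L)$. If $L$ has type $(d_1,\dots,d_g)$, then $h^0(L)=d_1\cdots d_g$ and $|K(L)|=h^0(L)^2$. Every line bundle with the same Chern class as $L$ is a translate of $L$.

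The next lemma is a special case of the standard theory of complementary subvarieties (cf.~\cite{Deb}, \cite[\S 12.1]{BL}).

\begin{lemma}\label{L:split}
We have $K(L)=A\cap B$ and $h^0(L)=h^0(M)=2$. In particular, $L$ has type $(1,1,1,2)$ and $|K(L)|=4$. For every basis $u_0,u_1$ of $H^0(M)$ there is a basis $s_0,s_1$ of $H^0(L)$ such that
\begin{equation}\label{E:split}
\mu^*\Theta=\operatorname{div}(s_0\otimes u_0+s_1\otimes u_1).
\end{equation}
\end{lemma}

\begin{proof}
The class of $\Theta$ is a unimodular alternating form on the lattice $\Lambda=H_3(X,\bZ)\subset\bC^5$. It is preserved by $\tau$, so $T_0A$ and $T_0B$ are orthogonal complements. Since $\Lambda\cap T_0A$ is a direct summand of $\Lambda$, every integral linear form on it is given by pairing with some $\lambda\in\Lambda$. Thus $v\in T_0A$ represents a point of $K(L)$ if and only if $v-\lambda\in(T_0A)^\perp=T_0B$ for some $\lambda\in\Lambda$. This says that $K(L)=A\cap B$, and in the same way $K(M)=A\cap B$. On $A\cap B$ the involution $\tau$ acts both as $-1$ and as $1$, so $A\cap B\subset B[2]$. It follows that $h^0(L)=h^0(M)\le2$.

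By orthogonality, $\mu^*\calO(\Theta)$ and $L\boxtimes M$ differ by an element of $\Pic^0(A\times B)=\Pic^0(A)\times\Pic^0(B)$. They agree on $A\times0$ and on $0\times B$, so they are isomorphic. Hence $\mu^*\Theta$ is the divisor of a tensor in $H^0(L)\otimes H^0(M)$. Suppose this tensor is of the form $s\otimes u$, and let $b$ be a zero of $u$. Then the irreducible divisor $\Theta$ contains $A+b$, so equals it, which is impossible as $\Theta$ is ample. The tensor therefore has rank $2$, and the remaining assertions follow.
\end{proof}

\section{Reconstructing the pair from the pencil}\label{S:pencil}

Call a point of $A$ a \emph{singular base point} of the pencil $|L|$ if all sections of $L$ vanish there, and some nonzero section vanishes there to order at least $2$.

\begin{proposition}\label{P:pencil}
In the notation above:
\begin{enumerate}
\item The origin is a singular base point of $|L|$. One member of $|L|$ has a triple point there, with projectivized tangent cone $S\subset\bP(T_0A)$. All other members are smooth there, with projectivized tangent space $\Pi$.
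\item The set of singular base points of $|L|$ is $K(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The line bundle $M$ has degree $2$, so it is base point free and defines a double cover $[u_0:u_1]:B\to\bP^1$. Choose the basis so that $u_1(0)=0$, and let $s_0,s_1$ be as in \eqref{E:split}.

(1) Near the origin put $u=u_1/u_0$, and trivialize $L$. Then $s_0(x)+s_1(x)u(y)$ is a local equation of $\Theta$. After scaling the trivialization by a constant, Theorem \ref{T:MB} gives
$$
s_0(x)+s_1(x)u(y)=f(x)+l(x)y^2+O(4).
$$
We have $u(0)=0$. Let $c$ be the coefficient of $y^2$ in $u(y)$. Comparing the coefficients of $y^0$ and of $y^2$, we find
$$
s_0(x)=f(x)+O(4),\qquad c\,s_1(x)=l(x)+O(2).
$$
Since $l\neq0$ we have $c\ne0$, and (1) follows.

(2) Translations by $K(L)$ preserve $|L|$, so by (1) every point of $K(L)$ is a singular base point. Conversely, let $a$ be a base point at which a member $D$ is singular. As $B\to\bP^1$ is surjective, \eqref{E:split} shows that $D$ is the restriction of $\mu^*\Theta$ to $A\times\{b\}$ for some $b\in B$. Consider a local equation of $\mu^*\Theta$ at $(a,b)$. Its derivatives along $A$ vanish at $(a,b)$ because $D$ is singular at $a$. Its derivatives along $B$ vanish there because $s_0(a)=s_1(a)=0$, so that $\{a\}\times B\subset\mu^*\Theta$. Since $\mu$ is \'etale, $\Theta$ is singular at $a+b$. By Theorem \ref{T:MB} we have $a+b=0$, and so $a\in A\cap B=K(L)$.
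\end{proof}

Theorem \ref{T:recon} follows by translation.

\section{Torelli theorems for cubic surface pairs}\label{S:torelli}

\subsection{Injectivity of the period map}

We mark with a prime the objects attached to a second pair $(S',\Pi')$.

\begin{theorem}[Global Torelli]\label{T:global}
Let $\phi:A\to A'$ be an isomorphism of polarized abelian varieties. Then $\bP(d\phi):\bP(T_0A)\to\bP(T_0A')$ carries $(S,\Pi)$ to $(S',\Pi')$. In particular, $\calP$ is injective.
\end{theorem}

\begin{proof}
Since $\phi$ respects the polarizations, $\phi^*L'\cong t_a^*L$ for some $a\in A$. By Proposition \ref{P:pencil}(1) for $A'$, the origin is a singular base point of $|t_a^*L|$. Equivalently, $a$ is a singular base point of $|L|$. By Proposition \ref{P:pencil}(2) we have $a\in K(L)$, so $\phi^*L'\cong L$. Thus $\phi$ carries the members of $|L|$ to those of $|L'|$, and $d\phi$ matches their tangent cones at the origin. The theorem now follows from Proposition \ref{P:pencil}(1).
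\end{proof}

\subsection{Differential of the period map}

Let $R=\bigoplus R^k$ be the quotient of $\bC[x_0,\dots,x_3,y]$ by the partial derivatives of $F$. We use two standard facts about smooth cubic threefolds \cite[Ch.~6]{Voi}. By Griffiths, residues identify $H^{2,1}(X)$ with $R^1$ and $H^{1,2}(X)$ with $R^4$, and the derivative $H^{2,1}(X)\to H^{1,2}(X)$ of the Hodge structure along $F+\epsilon G$ is multiplication by $G$, up to a nonzero constant. By Macaulay, multiplication $R^2\times R^3\to R^5\cong\bC$ is a perfect pairing.

\begin{theorem}[Infinitesimal Torelli]\label{T:inf}
The differential of $\calP$ is injective at every pair $(S,\Pi)$.
\end{theorem}

\begin{proof}
A tangent vector is represented by a deformation $(f+\epsilon\dot f,\,l+\epsilon\dot l)$, which deforms $F$ in the direction $G=\dot f+\dot l\,y^2$. This deformation preserves $\tau$, and its image under $d\calP$ is the restriction of the derivative of the Hodge structure to the anti-invariant part $\langle x_0,\dots,x_3\rangle$ of $H^{2,1}(X)$. Suppose the image is zero, so that $x_iG=0$ in $R$ for $i=0,\dots,3$.

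Choose coordinates with $l=x_0$. The relation $\partial F/\partial x_0=0$ reads $y^2=-\partial f/\partial x_0$, so $R^2$ is contained in the ideal of $R$ generated by $x_0,\dots,x_3$. Hence $G\cdot R^2=0$, and $G=0$ in $R$ by Macaulay's theorem. In other words,
$$
G=\sum_{i=0}^3h_i\frac{\partial F}{\partial x_i}+h\frac{\partial F}{\partial y}
$$
for some linear forms $h_i,h$. Keeping only the part that is even in $y$, we may assume that the $h_i$ depend only on $x$ and that $h=cy$ with $c\in\bC$. In terms of the vector field $\xi=\sum h_i\,\partial/\partial x_i$, the identity becomes $\dot f=\xi f$ and $\dot l=\xi l+2c\,l$. So the deformation of $(S,\Pi)$ is induced by an infinitesimal automorphism of $\bP^3$, and the tangent vector is zero.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\section{The base locus and the Fano surface of lines}\label{S:fano}

In this supplementary section we prove the injectivity of $\calP$ again, with no information about the singularities of $\Theta$. As in the work of Naranjo and Ortega \cite{NO2} on Prym varieties, the invariant we use is the birational class of a base locus.

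\subsection{Lines on a cubic threefold}

The following results are from \cite[\S\S 7--13]{CG}; see also \cite[Ch.~5]{Huy}.

\begin{theorem}[Clemens--Griffiths]\label{T:CG}
Let $\Sigma$ be the variety of lines on a smooth cubic threefold $X$. Fix $\ell_0\in\Sigma$, and let $\alpha:\Sigma\to JX$ send $\ell$ to the Abel--Jacobi class of $\ell-\ell_0$.
\begin{enumerate}
\item $\Sigma$ is a smooth irreducible projective surface, its lines cover $X$, and $\alpha$ is an Albanese map.
\item Under \eqref{E:tangent}, the differential $d\alpha$ maps $T_\ell\Sigma$ isomorphically onto the two-dimensional subspace of $\bC^5$ whose projectivization is $\ell$.
\item $\Theta=\alpha(\Sigma)-\alpha(\Sigma)$ is a theta divisor, and $\alpha_*[\Sigma]=[\Theta]^3/3!$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:coords}
The divisor in (3) is the one in Theorem \ref{T:MB}. That theorem is often quoted as saying that the origin is a triple point with projectivized tangent cone isomorphic to $X$. The isomorphism is indeed given by \eqref{E:tangent}: since $\Theta$ contains $\alpha(\Sigma)-\alpha(\ell)$, part (2) shows that the cubic leading term of its equation vanishes on every line $\ell\subset X$, and so is a multiple of $F$.
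\end{remark}

The only property of the theta divisor used in Lemma \ref{L:split} was its irreducibility, which follows from (1) and (3). We may therefore continue to use that lemma.

Return to the cubic \eqref{E:F}, and let $p=[0:0:0:0:1]=\bP(T_0B)$ be its Eckardt point. The lines of $X$ through $p$ are those joining $p$ to the points of $E=S\cap\Pi$. They form an elliptic curve in $\Sigma$ (cf.~\cite{Rou}), which we also call $E$, and which $\tau$ fixes pointwise. Take $\ell_0\in E$, so that $\alpha$ commutes with $\tau$. Then $\alpha(E)$ is an irreducible curve of fixed points through the origin, whence $\alpha(E)=B$.

\subsection{The base locus}

Let $q:JX\to JX/B=A/K(L)$ be the quotient map, and put $\psi=q\circ\alpha$. Note that $\psi(E)=0$ and $\psi\circ\tau=-\psi$. Let $Z\subset A$ be the base locus of $|L|$, with its reduced structure.

\begin{proposition}\label{P:fano}
The map $\psi$ is birational from $\Sigma$ onto $q(Z)$.
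\end{proposition}

\begin{proof}
By \eqref{E:split}, $Z=\{a\in A: a+B\subset\Theta\}$. So $q(Z)$ is the set of cosets of $B$ contained in $\Theta$, and $Z$ is its full preimage in $A$. Since $\alpha(\ell)+B=\alpha(\ell)-\alpha(E)\subset\Theta$, we have $\psi(\Sigma)\subset q(Z)$.

If $Z$ contained a divisor $W$ of $A$, then $\Theta=W+B$ would be invariant under $B$, contradicting ampleness. So $Z$ is the support of a complete intersection surface of $L$-degree $L^4=2\cdot4!=48$. Let $\eta$ be the ample rational class on $A/K(L)$ that pulls back to $c_1(L)$. Then $q(Z)$ has pure dimension $2$ and $\eta$-degree at most $48/4=12$.

Next we show that $\psi$ is birational onto its image. The differential of $q$ is $(x,y)\mapsto x$. By Theorem \ref{T:CG}(2), $\psi$ is an immersion at each $\ell\notin E$, and $\bP(d\psi(T_\ell\Sigma))$ is the projection of $\ell$ from $p$. Let $z=\psi(\ell)$ be a smooth point of the surface $\psi(\Sigma)$ with $z\neq-z$. All lines in $\psi^{-1}(z)$ miss $p$ and project to $\bP(T_z\psi(\Sigma))$, so they lie in the plane $\langle p,\ell\rangle$. This plane is $\tau$-invariant, and is not contained in the smooth threefold $X$. It meets $X$ in $\ell$, in $\tau\ell\ne\ell$, and in a third line, which must pass through $p$. These three lines have images $z$, $-z$ and $0$. Hence $\psi^{-1}(z)=\{\ell\}$.

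Finally, real symplectic bases of $T_0A$ and $T_0B$ give decomposable $2$-forms $e_i$ with $[\Theta]=e_1+\dots+e_5$, $q^*\eta=e_1+\dots+e_4$ and $\int_{JX}e_1\cdots e_5=1$. By Theorem \ref{T:CG}(3), the $\eta$-degree of $\psi(\Sigma)$ is
$$
\int_{JX}(e_1+\dots+e_4)^2\,\frac{(e_1+\dots+e_5)^3}{3!}=2\binom42=12.
$$
So $q(Z)$ has no other component.
\end{proof}

\begin{proof}[Second proof that $\calP$ is injective]
A polarized isomorphism $\phi:A\to A'$ carries $K(L)$ to $K(L')$ and $Z$ to a translate of $Z'$. It thus induces an isomorphism $\bar\phi:JX/B\to JX'/B'$ and, by Proposition \ref{P:fano}, a birational map $g:\Sigma\dashrightarrow\Sigma'$ such that $\psi'g-\bar\phi\psi$ is constant. The Albanese variety is a birational invariant, so there is an isomorphism $\Phi:JX\to JX'$ with $\alpha'g-\Phi\alpha$ constant. As $\alpha(\Sigma)$ generates $JX$, we get $q'\Phi=\bar\phi q$, and hence $\Phi(B)=B'$.

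The projective transformation $\bP(d\Phi)$ therefore sends $p$ to $p'$. By Theorem \ref{T:CG}(2) it sends a general line $\ell\subset X$ to $g(\ell)$, so it sends $X$ to $X'$. Consequently it matches the polar quadrics of $p$ and $p'$. The polar quadric of $p$ is $(\partial F/\partial y=2ly=0)$, and of its two components only $(l=0)$ contains $p$. It follows that $S=X\cap(y=0)$ goes to $S'$ and that $\Pi=(l=y=0)$ goes to $\Pi'$.
\end{proof}

\end{document}
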